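\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\pinf}{\partial_\infty}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A short proof of the removability of isolated asymptotic singularities for quasi-linear elliptic PDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonorino and Ripoll proved that isolated singularities at infinity are removable for minimal type equations
$\dv\big(\A(|\nabla u|)\nabla u/|\nabla u|\big)=0$
on Cartan-Hadamard surfaces of pinched negative curvature and, by a separate argument, on the hyperbolic space $\Hn$. We give one short proof of both theorems. It uses a single explicit family of entire supersolutions and the second derivative test. Their integral condition on $\A$ is not needed: it is enough that $\A$ be bounded, and in $\Hn$ this is also necessary.
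\end{abstract}

\section{Introduction}

Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$ with sectional curvature $-b^2\le K\le-a^2$, where $b\ge a>0$. We write $\pinf M$ for its sphere at infinity and give $\bar M=M\cup\pinf M$ the cone topology \cite{EO}. Closures are taken in the compact space $\bar M$, and $\pinf D=\bar D\cap\pinf M$ for $D\subset M$.

We consider the equation
\begin{equation}\label{pde}
\Q(u)=\dv\left(\frac{\A(|\nabla u|)}{|\nabla u|}\nabla u\right)=0,
\end{equation}
where $\A\in C^0[0,\infty)\cap C^1(0,\infty)$ satisfies, for some positive $\lambda$, $q$ and $\delta_0$,
\begin{equation}\label{struct}
\A(0)=0,\qquad \A'>0\ \text{ on }(0,\infty),\qquad \A(r)\ge\lambda r^q\ \text{ on }[0,\delta_0].
\end{equation}
The main examples are the minimal graph equation, with $\A(r)=r/\sqrt{1+r^2}$, and the $p$-Laplace equation. By a solution we mean a $C^2$ function that satisfies \eqref{pde} wherever its gradient is nonzero. This covers all classical or weak solutions of class $C^2$.

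The asymptotic Dirichlet problem, in which continuous values are prescribed on $\pinf M$, was studied for such operators by Ripoll and Telichevesky \cite{RT}. Bonorino and Ripoll \cite{BR} asked whether a solution that takes continuous boundary values off a finite set must take them on that set too. They proved that it must, if $n=2$ \cite[Theorem 1.1]{BR} or $M=\Hn$ \cite[Theorem 1.3]{BR}, provided that
\begin{equation}\label{int}
\int_0^{K_0}\frac{\A^{-1}(t)}{\sqrt{K_0-t}}\,dt=+\infty\quad\text{for some }K_0>0.
\end{equation}
The purpose of this note is to give a simpler proof, which yields the following statement.

\begin{theorem}\label{main}
Let $M$ be a Cartan-Hadamard surface with $-b^2\le K\le-a^2<0$, or let $M=\Hn$, $n\ge2$. Assume \eqref{struct}. Let $P\subset\pinf M$ be finite, let $\phi\in C^0(\pinf M)$, and let $u\in C^2(M)\cap C^0(\bar M\setminus P)$ be a solution of \eqref{pde} with $u=\phi$ on $\pinf M\setminus P$. If $\A$ is bounded, or if $u$ is bounded, then $u$ extends continuously to $\bar M$.
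\end{theorem}

Condition \eqref{int} forces $\A$ to be bounded, since otherwise $\A^{-1}$ is bounded on $[0,K_0]$. Hence Theorem \ref{main} contains both removability theorems of \cite{BR}, and in particular the case of minimal graphs. It also applies to $\A(r)=\tanh r$, for which \eqref{int} fails.

The proof in \cite{BR} first bounds $u$ by Scherk type supersolutions, which are defined on half-spaces and are infinite on their boundaries. It then shows that, if the upper limit of $u$ at $p\in P$ exceeded $\phi(p)$, it could be lowered by a definite amount. Most of the work lies in this second step. For $n=2$, two Scherk barriers confine the large values of $u$ to a thin region ending at $p$, and this region is treated with an exterior ball condition and a second family of barriers, defined on annuli. In $\Hn$ the confinement is replaced by an argument with a sequence of isometries. Scherk type graphs are also used in \cite{BCKRT}, where the result in $\Hn$ is extended to a prescribed mean curvature equation.

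We keep the two steps of \cite{BR}, and in the first we use the same exhaustion by half-spaces. The simplification comes from using a barrier of finite slope, which \emph{continues across the boundary of the half-space}. Every point near $p$ lies at a fixed distance from a small half-space that avoids $p$. The continued barrier reaches that point, so the second step becomes a single comparison, the same for surfaces and for $\Hn$.

Our barriers are a variant of those of \cite{RT}. Their models are the entire minimal graphs invariant under hyperbolic translations described by Sa Earp and Toubiana \cite[Proposition 2.1]{ST}, who used them as barriers for the Dirichlet problem, and by B\'erard and Sa Earp \cite{BS}. The use of a steep barrier in place of an infinite one is a classical device; see Finn \cite{F} and \cite[Section 14.4]{GT}. The argument relies on totally geodesic hypersurfaces and, like \cite{BR}, does not treat variable curvature when $n\ge3$.

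Finally, for unbounded $\A$ there is a singular solution in $\Hn$ \cite[Theorem 1.4]{BR}. Since \eqref{int} has been removed, no case is left between that example and Theorem \ref{main}.

\begin{theorem}\label{dich}
Let $M=\Hn$ and assume \eqref{struct}. Then $\A$ is bounded if and only if, for every finite $P\subset\pinf M$ and every $\phi\in C^0(\pinf M)$, each solution $u\in C^2(M)\cap C^0(\bar M\setminus P)$ equal to $\phi$ on $\pinf M\setminus P$ extends continuously to $\bar M$.
\end{theorem}

\section{Proof of the theorems}

From now on $M$ is as in Theorem \ref{main}, with $a=b=1$ if $M=\Hn$. We first construct the barriers.

A \emph{hyperplane} is a complete totally geodesic hypersurface, that is, a geodesic if $n=2$. The letter $s$ always denotes the signed distance to a hyperplane. It is smooth, $|\nabla s|=1$, and the half-space $\{s\ge0\}$ is convex. Given $x\in M$, a unit vector $e\in T_xM$ and $t\in\mathbb R$, we can arrange that $s(x)=t$ and $\nabla s(x)=e$, by taking the hyperplane orthogonal to the geodesic $r\mapsto\exp_x(re)$ at $r=-t$.

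Along the geodesics normal to the hyperplane, $\mu=\Delta s/(n-1)$ solves the Riccati equation $\mu'+\mu^2=-K$ with $\mu(0)=0$. So $\mu$ lies between $a\tanh as$ and $b\tanh bs$, and on all of $M$
\[
\Delta s\ge\kappa(s),\qquad\text{where}\quad \kappa(t)=(n-1)\min\{a\tanh at,\ b\tanh bt\}.
\]
The function $\kappa$ is continuous and strictly increasing, and $\kappa(0)=0$. For $t\in\mathbb R$ and $0<c<\sup\A$, put
\[
f(t)=\exp\Big(-\int_0^{t-1}\kappa(r)\,dr\Big),\qquad
g_c(t)=\int_t^\infty\A^{-1}\big(cf(r)\big)\,dr .
\]
Then $f(1)=1$, $0<f<1$ elsewhere, and $f$ decays exponentially at $+\infty$. By \eqref{struct}, $\A^{-1}(r)\le(r/\lambda)^{1/q}$ for small $r$, so the integral defining $g_c$ converges. Thus $g_c\in C^2(\mathbb R)$, $g_c>0$, $g_c'<0$ and $g_c'(1)=-\A^{-1}(c)$.

\begin{lemma}\label{barrier}
If $u$ is a solution of \eqref{pde}, then $u-g_c\circ s$ has no local maximum in $M$.
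\end{lemma}

\begin{proof}
The function $w=g_c\circ s$ has gradient $-\A^{-1}(cf(s))\nabla s\ne0$, so
\[
\Q(w)=-c\,\dv\big(f(s)\nabla s\big)=c\,f(s)\big(\kappa(s-1)-\Delta s\big)<0.
\]
At a local maximum of $u-w$ we would have $\nabla u=\nabla w$ and $\Hess u\le\Hess w$. In an orthonormal basis with $e_1$ parallel to this gradient,
\[
\Q(u)=\A'(|\nabla u|)\Hess u(e_1,e_1)+\frac{\A(|\nabla u|)}{|\nabla u|}\sum_{i=2}^n\Hess u(e_i,e_i),
\]
and the same formula holds for $w$. This would give $0=\Q(u)\le\Q(w)<0$.
\end{proof}

The next lemma tells us where to place the barrier. We use the visibility property of negative curvature (cf.\ \cite{EO}) in the following form. If $C\subset M$ is closed and convex, $y\in M\setminus C$, and $z_0$ is the point of $C$ nearest to $y$, then
\begin{equation}\label{vis}
\angle_y(z_0,z)\le\arcsin\frac1{\cosh\big(a\dist(y,C)\big)}\qquad\text{for all }z\in C.
\end{equation}
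Indeed, the triangle $yz_0z$ has an angle of at least $\pi/2$ at $z_0$, the angles of its comparison triangle in the plane of curvature $-a^2$ are no smaller, and the right side of \eqref{vis} is the angle of parallelism in that plane. Fix $R>0$ with $\cosh aR=\sqrt2$.

\begin{lemma}\label{place}
Let $W$ be a neighborhood of $p\in\pinf M$ in $\bar M$. For every $x\in M$ close enough to $p$ there is a signed distance $s$ such that $s(x)=-R$ and the closure of $D=\{s\ge-R-1\}$ lies in $W\setminus\{p\}$.
\end{lemma}

\begin{proof}
Fix $o\in M$. Take a unit vector $e\in T_xM$ orthogonal to the direction of $p$, and choose its sign so that it makes an angle of at least $\pi/2$ with the direction of $o$. Let $s(x)=-R$ and $\nabla s(x)=e$. By \eqref{vis}, the half-space $H=\{s\ge0\}$ is seen from $x$ within an angle $\pi/4$ of $e$. Hence $p\notin\bar H$. Also $\angle_x(o,z)\ge\pi/4$ for $z\in H$, so $\dist(o,H)\ge\dist(o,x)/\sqrt2$, because $\exp_x$ does not decrease distances.

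The set $D$ is the closed $(R+1)$-neighborhood of $H$. Therefore it is convex, $p\notin\pinf D=\pinf H$, and $\dist(o,D)\to\infty$ as $x\to p$. By \eqref{vis}, the angle that $D$ subtends at $o$ tends to $0$. Since $x\in D$, the definition of the cone topology gives $\bar D\subset W$ for $x$ close to $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $p\in P$ and let $L=\limsup_{M\ni x\to p}u(x)$. The hypotheses are preserved if we change the signs of $u$ and $\phi$, or add the same constant to both. So it is enough to prove that $L\le\phi(p)$.

\medskip
\noindent\emph{Step 1: $L<+\infty$.} This is clear if $u$ is bounded, so assume that $K_0=\sup\A$ is finite. Take an open neighborhood $W$ of $p$ in $\bar M$ with $\bar W\cap P=\{p\}$. After subtracting a constant, $\phi<0$ on $\pinf M$ and $u<0$ on the compact set $\bar W\setminus W$. We claim that $u\le0$ in $W\cap M$.

Suppose that $u(x)>0$ for some $x\in W\cap M$. Choose $t>1$ so large that $\int_t^\infty\A^{-1}(K_0f(r))\,dr<u(x)$. Then $g_c(t)<u(x)$ for \emph{every} $c\in(0,K_0)$. Take $s$ with $s(x)=t$ and with $-\nabla s(x)$ pointing to $p$. The ray from $x$ to $p$ leaves the half-space $\{s\ge0\}$ orthogonally, so $p$ is not in the closure of this half-space. Consider
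\[
E=\{y\in W\cap M:\ u(y)\ge0,\ s(y)\ge1\}.
\]
Its closure misses $P$, so $u$ is continuous and nonnegative on $\bar E$. Hence $\bar E$ also misses $\pinf M$ and $\bar W\setminus W$, and $E$ is a compact subset of $M$. We can therefore choose $c<K_0$ with $\A^{-1}(c)>\max_E|\nabla u|$.

Let $y$ be a maximum point of $v=u-g_c\circ s$ on $E$. Since $u(y)>v(y)\ge v(x)>0$, the set $E$ coincides with $\{s\ge1\}$ near $y$. Lemma \ref{barrier} then forces $s(y)=1$. But in that case
\[
\langle\nabla v,\nabla s\rangle(y)\ge\A^{-1}(c)-|\nabla u(y)|>0,
\]
so $v$ increases as we move from $y$ into $E$. This contradiction proves the claim.

\medskip
\noindent\emph{Step 2: $L\le\phi(p)$.} Suppose not. After adding a constant, $\phi(p)<0<L<\infty$. By dominated convergence, $g_c(-R)\to0$ as $c\to0$. Fix $c$ such that $g=g_c$ satisfies $g(-R)<L$, and define $\varepsilon>0$ by
\[
2\varepsilon=g(-R-1)-g(-R).
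\]
Take a neighborhood $W$ of $p$ such that $W\cap P=\{p\}$, $\phi<0$ on $W\cap\pinf M$, and $u<L+\varepsilon$ on $W\cap M$. There are points $x\in M$ arbitrarily close to $p$ with
\[
u(x)>\max\{g(-R),\ L-\varepsilon\}.
\]
Choose one to which Lemma \ref{place} applies, take $s$ and $D$ from that lemma, and put $v=u-g\circ s$.

We have $v(x)=u(x)-g(-R)>0$. On the other hand, $u$ is continuous on the compact set $\bar D$ and negative on $\pinf D$, so $v<u<0$ near $\pinf D$. Hence $v$ attains its maximum over $D$. On the boundary $\{s=-R-1\}$ of $D$,
\[
v<L+\varepsilon-g(-R-1)=L-\varepsilon-g(-R)<v(x).
\]
So the maximum is attained in the interior of $D$, contradicting Lemma \ref{barrier}. \qed

\subsection{Proof of Theorem \ref{dich}}

If $\A$ is bounded, apply Theorem \ref{main}. If it is not, we recall the example of \cite{BR}. In the upper half-space model, $h=\log x_n$ satisfies $|\nabla h|=1$ and $\Delta h=1-n$. The function
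\[
u=\int_{-\infty}^{h}\A^{-1}\big(e^{(n-1)r}\big)\,dr
\]
is finite by \eqref{struct}, is of class $C^2$, and satisfies $\Q(u)=\dv(e^{(n-1)h}\nabla h)=0$. It extends continuously by $0$ to $\{x_n=0\}=\pinf\Hn\setminus\{\infty\}$, but tends to $+\infty$ as $x_n\to\infty$. \qed

\end{document}
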